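# Damping of Second Sound in Radially Confined Atomic Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional two-fluid equations used to interpret sound experiments in elongated traps contain no dissipation. We derive their dissipative terms from the three-dimensional Landau–Khalatnikov equations, for a general equation of state and axially symmetric confinement, and obtain the attenuation of both sounds. When collisions are frequent, the 1D thermal conductivity is inversely proportional to the shear viscosity, and the 1D second viscosities are inversely proportional to the thermal conductivity. For the dilute Bose gas we give the speed and damping of second sound, and find that the commonly used speed is modified at leading order in the interaction. For the unitary Fermi gas we show how the transport coefficients of uniform matter follow from the attenuation in a harmonic trap. For a box with soft walls we find a contribution to the damping which, at low frequency, survives however wide the box is.

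## 1. Introduction

Second sound carries two kinds of information about a superfluid. Its speed measures the superfluid density, and its attenuation measures the transport of heat and momentum [1]. In atomic gases the speed was first studied in elongated harmonic traps, with bosons [2], with fermions at unitarity [3] and along the BEC–BCS crossover [4]. Box traps later gave access to uniform Bose gases [5] and to the attenuation in the unitary Fermi gas [6]. For uniform matter the theory of the attenuation is classical [7], and its coefficients have recently been calculated in the BCS regime [8].

The theory of elongated traps is less complete. Bertaina, Pitaevskii and Stringari [9] showed that at low frequency viscosity and heat conduction make the normal velocity and the temperature uniform across the cloud. The resulting 1D equations, developed in [10] and reviewed in [1], underlie the measurement of the superfluid fraction in [3]. They predict no damping. Hu, Yao and Liu [11] have pointed out that it is therefore unclear how to extract transport coefficients from an attenuation measured in such a trap.

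The usual way of calculating the damping in a trap is to evaluate the entropy production on a solution of the ideal equations [12, 13]. It cannot be used here, because a radially uniform wave does not solve the ideal 3D equations. Effective 1D models have instead introduced a phenomenological viscosity [14].

In this paper we carry the reduction of [1, 9] to the next order in the axial gradients, where all the dissipative coefficients appear. The mechanism is that a stress and a heat current are needed to keep the wave radially uniform. Both are fixed by thermodynamics, so the energy they dissipate grows when the viscosity and the conductivity decrease. This idea is familiar from Taylor dispersion [15], whose method we follow, from heat flow through helium in capillaries [16], and from thermoelastic damping [17]. To our knowledge it has not been applied to sound in a trapped superfluid.

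Section 2 derives the general equations. Sections 3 and 4 apply them to the dilute Bose gas and to the unitary Fermi gas in a harmonic trap. Section 5 treats a box with soft walls, where the restriction to a radially uniform velocity can also be removed.

## 2. Two-fluid hydrodynamics in a waveguide: damping of first and second sound

Consider a gas in a nondecreasing potential $V(r)$, where $r$ is the distance from the $z$ axis. We set $k_B=1$ and use the local density approximation $\mu(r)=\mu_0-V(r)$. A superfluid core $r<r_c$ is surrounded by a normal shell, and the transition between them is continuous. At an outer radius $R$ we impose zero particle flux, heat flux and tangential stress.

With $\mathbf J=n_s(\mathbf v_s-\mathbf v_n)$, the linearized Landau–Khalatnikov equations [7] are

$$\partial_t\delta n+{\rm div}(n\mathbf v_n+\mathbf J)=0,\qquad \partial_t\delta s+{\rm div}(s\mathbf v_n+\mathbf h)=0, \tag{1}$$

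$$m\partial_t\mathbf v_s+\nabla(\delta\mu-\psi)=0,\qquad m\partial_t(n\mathbf v_n+\mathbf J)+n\nabla\delta\mu+s\nabla\delta T={\rm div}\,\Pi . \tag{2}$$

Here $s$ is the entropy density, and the Gibbs–Duhem relation has been used to eliminate the pressure and the trapping force. The dissipative fluxes are

$$\mathbf h=-\frac{\kappa}{T}\nabla\delta T,\quad \psi=\zeta_1{\rm div}\,\mathbf v_n+\zeta_3{\rm div}\,\mathbf J,\quad \Pi=2\eta\, e^\circ+(\zeta_2{\rm div}\,\mathbf v_n+\zeta_1{\rm div}\,\mathbf J)\,\mathbb 1, \tag{3}$$

where $e^\circ$ is the traceless part of the strain rate $e$ of $\mathbf v_n$. Factors of $m$ are absorbed in $\zeta_1$ and $\zeta_3$. The power dissipated per unit volume is the nonnegative form

$$\mathcal D=2\eta\,e^\circ\!:\!e^\circ+\zeta_2({\rm div}\,\mathbf v_n)^2+2\zeta_1{\rm div}\,\mathbf v_n\,{\rm div}\,\mathbf J+\zeta_3({\rm div}\,\mathbf J)^2+\frac T\kappa\,\mathbf h^2. \tag{4}$$

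In the shell $\mathbf J=0$ and the equation for $\mathbf v_s$ is absent. Continuity of $\mathbf v_n$ and of the particle flux gives $J_r(r_c)=0$.

We write $(\delta n,\delta s)=\chi\varphi$, where $\varphi=(\delta\mu,\delta T)$ and $\chi$ is the Hessian of the pressure $P(\mu,T)$. Radial integrals are denoted by $\langle f\rangle_r=\int_0^r f\,2\pi r'dr'$ and $\langle f\rangle=\langle f\rangle_R$. Thus $n_1=\langle n\rangle$, and similarly for $P_1$, $s_1$, $n_{n1}$ and $n_{s1}$. We also use

$$\bar s=s/n,\qquad \bar s_1=s_1/n_1,\qquad \sigma=s_1/n_{n1}.$$

We now expand in gradients, counting $\partial_z$ and $\partial_t$ as small quantities of order $\epsilon$. At order zero the flow is stationary and cannot dissipate. Hence $\varphi$ and the axial velocities are independent of $r$, and the radial currents vanish.

Define the 1D fields as follows. The pair $\varphi_1=(\delta\mu_1,\delta T_1)$ is given by $(\delta n_1,\delta s_1)=\langle\chi\rangle\varphi_1$. The velocity $u_s$ is the value of $v_{sz}$ on the axis. The velocity $u_n$ is fixed by writing the total current as $n_1u_n+J_1$, with $J_1=n_{s1}(u_s-u_n)$.

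The deviations $\varphi'=\varphi-\varphi_1$ and $v'=v_{nz}-u_n$ are of order $\epsilon$, whereas irrotationality gives $v_{sz}-u_s=O(\epsilon^2)$. It follows that $\langle\chi\varphi'\rangle=0$ and $\langle n_nv'\rangle=O(\epsilon^2)$. Integrating the conservation laws over the section, and taking the superfluid equation on the axis, we obtain without approximation

$$\begin{aligned}&\partial_t\delta n_1+\partial_z(n_1u_n+J_1)=0, &&\partial_t\delta s_1+\partial_z(s_1u_n+h_1)=0,\\ &m\partial_tu_s+\partial_z(\delta\mu_1-\psi_1)=0, &&m\partial_t(n_1u_n+J_1)+\partial_z(n_1\delta\mu_1+s_1\delta T_1-\Pi_1)=0,\end{aligned} \tag{5}$$

with

$$h_1=\langle sv'+h_z\rangle,\qquad \Pi_1=\langle\Pi_{zz}-n\delta\mu'-s\delta T'\rangle,\qquad \psi_1=(\psi-\delta\mu')_{r=0}. \tag{6}$$

Dropping these three fluxes gives the theory of [1, 9]. Its sound speeds $c_1>c_2$ solve Landau's equation

$$c^4-(c_s^2+c_*^2)c^2+c_T^2c_*^2=0,\qquad c_*^2=\frac{n_{s1}T\bar s_1^2}{m\,n_{n1}\bar c_v}. \tag{7}$$

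The adiabatic and isothermal speeds $c_s,c_T$ and the specific heats per particle $\bar c_v,\bar c_p$ are those of the 1D equation of state. Our task is to calculate (6) to first order in $\epsilon$.

We begin with $h_1$. Eliminating $\mathbf v_s$ from the axial components of (2) gives, at order $\epsilon$,

$$n_n(m\partial_tu_n+\partial_z\delta\mu_1)+s\,\partial_z\delta T_1=\frac1r\partial_r(r\eta\,\partial_rv').$$

Its integral over the section shows that the parenthesis equals $-\sigma\,\partial_z\delta T_1$. Therefore

$$\frac1r\partial_r(r\eta\,\partial_rv')=(s-\sigma n_n)\,\partial_z\delta T_1 . \tag{8}$$

Introduce $F(r)=\langle s-\sigma n_n\rangle_r$, which vanishes at $r=0$ and $r=R$. Then $2\pi r\eta\,\partial_rv'=F\,\partial_z\delta T_1$, and $\langle sv'\rangle=\int v'dF=-\int F\,\partial_rv'\,dr$. We obtain

$$\boxed{\;h_1=-\frac KT\,\partial_z\delta T_1,\qquad K=\langle\kappa\rangle+T\int_0^R\frac{F(r)^2}{2\pi r\,\eta}\,dr\;} \tag{9}$$

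The second term is convective. A temperature gradient pushes harder on the layers with more entropy per normal particle, and the resulting shear flow carries heat.

The fluxes $\Pi_1$ and $\psi_1$ involve the radial motion. Set $a=\partial_zu_n$ and $b=\partial_zJ_1$. To leading order, (5) gives $\langle\chi\rangle\partial_t\varphi_1=-(n_1a+b,\;s_1a)$. Equations (1) then fix the outward fluxes $\Phi_n=2\pi r(nv_r+J_r)$ and $\Phi_s=2\pi r(sv_r+h_r)$, where $v_r$ is the radial normal velocity:

$$\begin{pmatrix}\Phi_n\\ \Phi_s\end{pmatrix}=\langle\chi\rangle_r\langle\chi\rangle^{-1}\begin{pmatrix}n_1a+b\\ s_1a\end{pmatrix}-\begin{pmatrix}\langle n\rangle_r\,a+\langle n_s\rangle_r\,b/n_{s1}\\ \langle s\rangle_r\,a\end{pmatrix}. \tag{10}$$

Call a continuous flow $(v_r,J_r,h_r)$ *admissible* for $(a,b)$ if it satisfies (10) and has $J_r=0$ for $r\ge r_c$. Its strain rate is $e={\rm diag}(\partial_rv_r,\,v_r/r,\,a)$, and ${\rm div}\,\mathbf J=r^{-1}\partial_r(rJ_r)+n_sb/n_{s1}$. The actual flow also obeys the radial components of (2), in which inertia is of order $\epsilon^2$:

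$$n\,\partial_r\delta\mu'+s\,\partial_r\delta T'=({\rm div}\,\Pi)_r,\qquad \psi-\delta\mu'=\psi_1\quad\text{for }r<r_c. \tag{11}$$

Let $B$ be the symmetric bilinear form associated with $\langle\mathcal D\rangle$. We evaluate it between the actual flow and any flow, marked by a tilde, that is admissible for some $(\tilde a,\tilde b)$. By (3),

$$B=\langle\Pi\!:\!\tilde e+\psi\,{\rm div}\,\tilde{\mathbf J}-\tilde h_r\,\partial_r\delta T'\rangle .$$

Integrating by parts and using (11), we find

$$B=\tilde a\langle\Pi_{zz}\rangle+\tilde b\,\psi_1+\big\langle\delta\mu'\,[{\rm div}_\perp(n\tilde{\mathbf v})+{\rm div}\,\tilde{\mathbf J}]+\delta T'\,{\rm div}_\perp(s\tilde{\mathbf v}+\tilde{\mathbf h})\big\rangle .$$

By admissibility, the coefficients of $\delta\mu'$ and $\delta T'$ form the vector $-(n\tilde a,s\tilde a)-\chi\,\partial_t\tilde\varphi_1$. Its last term drops out, because $\partial_t\tilde\varphi_1$ is uniform and $\langle\chi\varphi'\rangle=0$. Hence

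$$B=\tilde a\,\Pi_1+\tilde b\,\psi_1 .$$

For $\tilde a=\tilde b=0$ this identity says that the actual flow minimizes $\langle\mathcal D\rangle$ among admissible flows. For general $\tilde a,\tilde b$ it then gives

$$\boxed{\;\begin{gathered}\Pi_1=Z_2a+Z_1b,\qquad \psi_1=Z_1a+Z_3b,\\ W(a,b)\equiv Z_2a^2+2Z_1ab+Z_3b^2=\min_{\rm admissible}\langle\mathcal D\rangle\end{gathered}\;} \tag{12}$$

Equations (5), (9) and (12) are the dissipative 1D two-fluid equations. They have Khalatnikov's form, including the Onsager symmetry.

The minimum takes a closed form when collisions are frequent. Let all five transport coefficients be proportional to a collision time $\tau$, and put $G=\Phi_s-\bar s\,\Phi_n$. In the shell, admissibility forces $2\pi rh_r=G$. Keeping only this part of the dissipation gives

$$W\ge W_0\equiv T\int_{r_c}^R\frac{G(r)^2}{2\pi r\,\kappa}\,dr . \tag{13}$$

For an upper bound, let $\theta(r)$ vanish for $r<r_c-\ell$, rise linearly to 1 at $r_c$, and equal 1 beyond. The flow

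$$h_r=\frac{\theta\, G}{2\pi r},\qquad J_r=-\frac{(1-\theta)\,G}{2\pi r\,\bar s},\qquad nv_r=\frac{\Phi_n}{2\pi r}-J_r \tag{14}$$

is admissible. Its thermal dissipation is $W_0+O(\ell/\tau)$, and for bounded coefficients its viscous dissipation is $O(\tau/\ell)$. Since $W_0\propto1/\tau$, the choice $\ell\propto\tau$ shows that $W=W_0+O(\tau^0)$.

The leading term is unchanged if a viscosity diverges integrably at $r_c$, as $\zeta_3$ does in [8]. In that case one lets $\tau\to0$ before $\ell\to0$. Thus at order $1/\tau$ the conductivity $K$ depends only on $1/\eta$, and the viscosities $Z_i$ depend only on $1/\kappa$ in the shell.

The attenuation follows from the energy balance. A sound wave has $\omega=cq-\tfrac i2Dq^2+O(q^3)$, where $Dq^2$ is the mean dissipated power divided by the wave energy. That energy is twice the mean kinetic energy, so

$$\boxed{\;D=\frac{K\,\delta T_1^2/T+W(u_n,J_1)}{m\,(n_{n1}u_n^2+n_{s1}u_s^2)}\;} \tag{15}$$

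The real amplitudes are those of the undamped wave:

$$\delta\mu_1=mc\,u_s,\qquad \sigma\,\delta T_1=-mc\,(u_s-u_n),\qquad c\,\delta s_1=s_1u_n . \tag{16}$$

As a check, take $V=0$. Then $F=\Phi_n=\Phi_s=0$ and the minimizing flow has no radial part. Per unit area, $K=\kappa$, $Z_1=\zeta_1$, $Z_2=4\eta/3+\zeta_2$ and $Z_3=\zeta_3$, which are the coefficients of the uniform theory [7].

For $V=m\omega_\perp^2r^2/2$ it is convenient to use the variable $x=\mu(r)/T$, equal to $x_0$ on the axis and to $x_c$ at $r_c$. For $R\to\infty$, the part of the cloud outside $r$ contains as many atoms as a whole cloud with central value $x$. We denote this number by $n_1(x)$, and define $s_1(x)$, $n_{n1}(x)$ and $\sigma(x)$ in the same way. Then $F=-n_{n1}(x)[\sigma(x)-\sigma(x_0)]$ and $dr/r=-dx/[2(x_0-x)]$. At order $1/\tau$,

$$K(x_0)=\frac T{4\pi}\int_{-\infty}^{x_0}\frac{[\sigma(x)-\sigma(x_0)]^2}{x_0-x}\,\frac{n_{n1}(x)^2}{\eta(x)}\,dx . \tag{17}$$

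Three remarks delimit these results.

i) The gradient expansion requires $qc_1\tau_\perp\ll1$, where $\tau_\perp\sim1/(\omega_\perp^2\tau)$ is the radial diffusion time. The closed forms (13) and (17) require in addition $\omega_\perp\tau\ll1$. They give $D\sim T\tau_\perp/m$, which is parametrically larger than the uniform value by $(\omega_\perp\tau)^{-2}$.

ii) Second sound is weakly damped when $D_2q\ll c_2$, that is when $\omega\tau_\perp\ll mc_2^2/T$. If $c_2$ is small, this is much more restrictive than the condition $\omega\tau_\perp\ll1$ of [1, 9].

iii) In a harmonic trap, terms such as $\langle\kappa\rangle$ grow with $R$ and must be cut off where hydrodynamics fails [12]. They are of order $\tau$, where higher-gradient corrections to (3) also enter. The terms of order $1/\tau$ converge exponentially and need no cutoff, so in Sections 3 and 4 we take $\tau\to0$ before $R\to\infty$. We do not describe the almost collisionless outer atoms, which are important when $\omega_\perp\tau$ is not small [18].

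## 3. Second sound in the elongated dilute Bose gas

In a uniform Bose gas with coupling constant $g$, condensate density $n_0$ and $T\gg gn_0$, second sound has $mc_2^2=gn_0$ at leading order. At $T=0$, harmonic radial confinement halves the square of the Bogoliubov speed [19]. The same factor was anticipated at finite temperature in [1], and the data of [2] were compared with $\sqrt{gn_0/2m}$. We now show that in the regime described by (7) the thermal cloud changes this value even as $g\to0$.

We take this limit at fixed $T$ and fixed condensate density $n_0$ on the axis. The thermal density there is $n_T=\zeta(3/2)/\lambda^3$, where $\zeta(p)$ is the Riemann function and $\lambda=\sqrt{2\pi\hbar^2/mT}$.

With $A=2\pi/m\omega_\perp^2$, radial integrals become $\langle f\rangle=A\int_{-\infty}^{\mu_0}f\,d\mu$. In the core $d\mu=g\,dn_s$ to leading order, so that

$$n_{s1}=Agn_0^2/2 .$$

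The core spans only an interval $gn_0$ of $\mu$. It therefore contributes negligibly to the other integrals, except to $\langle\chi_{\mu\mu}\rangle$, whose integrand is $1/g$ there. Ideal-gas thermodynamics gives

$$n_1=\frac{AT\zeta(5/2)}{\lambda^3},\qquad \bar s_1=\frac{7\zeta(7/2)}{2\zeta(5/2)},$$

$$\langle\chi_{\mu\mu}\rangle=A(n_0+n_T),\qquad \langle\chi_{\mu T}\rangle=\frac{5A\zeta(5/2)}{2\lambda^3},\qquad \langle\chi_{TT}\rangle=\frac{35A\zeta(7/2)}{4\lambda^3}.$$

At constant $P_1$ one has $\delta\mu_1=-\bar s_1\delta T_1$, and hence

$$\frac{n_1\bar c_p}{T}=\langle\chi_{TT}\rangle-2\bar s_1\langle\chi_{\mu T}\rangle+\bar s_1^2\langle\chi_{\mu\mu}\rangle=A\bar s_1^2\,(n_0+\beta n_T),$$

where

$$\beta=1-\frac{5\,\zeta(5/2)^2}{7\,\zeta(3/2)\,\zeta(7/2)}\simeq0.563 .$$

Since $n_{s1}/n_1\to0$, the lower root of (7) is $c_2^2=c_*^2\bar c_v/\bar c_p$. This yields

$$c_2^2=\frac{gn_0}{2m}\;\frac{n_0}{n_0+\beta n_T}. \tag{18}$$

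The Bogoliubov value is recovered only for $n_T\ll n_0$. For $n_T=n_0$ the speed is lower by 20%. The reason is that the condensate has a compressibility of order $1/g$ but fills an area of order $g$, so the wide thermal cloud competes with it on equal terms.

For the damping, (16) shows that $\delta T_1\simeq-mc_2u_s/\bar s_1$ is of order $\sqrt g\,u_s$, while $u_n$ and $J_1$ are of order $g\,u_s$. The first term in the numerator of (15) is thus of order $g$. The second is of order $g^2\ln(1/g)$, the logarithm coming from the lower limit $r_c\propto\sqrt g$ in (13). Consequently $D_2=K/(n_1\bar c_p)$, and (17) gives

$$D_2=\frac{T^2}{2m\omega_\perp^2\lambda^6\,\bar s_1^2\,(n_0+\beta n_T)}\int_{-\infty}^0\frac{\left[\tfrac72{\rm Li}_{7/2}(e^x)-(x+\bar s_1)\,{\rm Li}_{5/2}(e^x)\right]^2}{|x|\,\eta(x)}\,dx, \tag{19}$$

where ${\rm Li}_p$ is the polylogarithm. The wave is damped by shear flow in the thermal cloud that surrounds the condensate.

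## 4. Second sound in the elongated unitary Fermi gas

At unitarity $n_1(x)$ and $s_1(x)$ are $T^{5/2}$ times universal functions of $x$, known from the measured equation of state [10, 20]. This scaling allows us to evaluate $W_0$ and then to answer the question raised in [11].

Take a radius in the shell. The balance of particles and entropy outside it reads

$$\Phi_n=(\partial_t+a)\,n_1(x),\qquad \Phi_s=(\partial_t+a)\,s_1(x).$$

Since $ds_1/dx=\bar s(x)\,dn_1/dx$, the terms in $\partial_tx$ cancel from $G=\Phi_s-\bar s\,\Phi_n$, leaving

$$G=Y(x)\left(a+\tfrac52\,\partial_t\ln T\right),\qquad Y(x)=s_1(x)-\bar s(x)\,n_1(x).$$

The function $Y$ is positive, because a positive specific heat makes $\bar s(x)$ decreasing.

For the whole section, (5) gives $(\partial_t+a)n_1=-b$ and $(\partial_t+a)s_1=0$. The same combination of these two equations is

$$Y(x_0)\left(a+\tfrac52\,\partial_t\ln T\right)=\bar s(x_0)\,b .$$

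Thus $G$ does not depend on $a$, and at order $1/\tau$

$$Z_1=Z_2=0,\qquad Z_3=\frac{T}{4\pi}\,\frac{\bar s(x_0)^2}{Y(x_0)^2}\int_{-\infty}^{x_c}\frac{Y(x)^2}{(x_0-x)\,\kappa(x)}\,dx . \tag{20}$$

The vanishing of two of the coefficients parallels the result $\zeta_1=\zeta_2=0$ for the uniform unitary gas [21].

To make (15) explicit, write its denominator as

$$\frac m{n_1}(n_1u_n+J_1)^2+\frac{m\,n_{n1}n_{s1}}{n_1}(u_s-u_n)^2,$$

and let $p_i$ be the fraction contributed by the second term in mode $i$. The two modes are orthogonal with respect to the kinetic energy, so $p_1+p_2=1$. An in-phase displacement is adiabatic, and expanding it in the two modes gives $c_s^2=p_2c_1^2+p_1c_2^2$. Using (16) we find

$$D_i=p_i\left[\frac{c_i^2}{c_*^2}\,\frac{K}{n_1\bar c_v}+\frac{n_1n_{s1}}{m\,n_{n1}}\,Z_3\right],\qquad p_2=1-p_1=\frac{c_s^2-c_2^2}{c_1^2-c_2^2}. \tag{21}$$

As $x_0\to x_c$, the speed $c_2$ vanishes while $D_2$ tends to the finite value $K/(n_1\bar c_p)$. Above the critical temperature this ratio is the heat diffusivity, and the sound diffusivity is

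$$D_1=\frac K{n_1}\left(\frac1{\bar c_v}-\frac1{\bar c_p}\right). \tag{22}$$

The classical limit is elementary. There $\eta$ is independent of density, $n_1(x)\propto e^x$, $\sigma=7/2-x$, $\bar c_v=5/2$ and $\bar c_p=7/2$. Defining $\tau=\eta/nT$ on the axis, we obtain

$$K=\frac{Tn_1^2}{16\pi\eta},\qquad D_1=\frac{T}{70\,m\,\omega_\perp^2\tau}. \tag{23}$$

A uniform classical gas with $\kappa=15\eta/4m$ has $D=7T\tau/3m$. The two values are equal at $\omega_\perp\tau\simeq0.08$, which indicates how weak the confinement must be for the terms in $1/\tau$ to dominate.

We now turn to the inverse problem. The equation of state and the measured $c_2$ determine $n_{s1}$, as in [3], and hence $\sigma(x)$ and all the prefactors in (21).

Adiabatic compression changes the temperature, so $c_s>c_T$. The polynomial (7) is then negative at $c=c_s$, which implies $c_2<c_s<c_1$ and $p_1,p_2>0$. The two equations (21) can therefore be solved:

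$$K=\frac{n_1\bar c_v\,c_*^2}{c_1^2-c_2^2}\left(\frac{D_1}{p_1}-\frac{D_2}{p_2}\right),\qquad Z_3=\frac{m\,n_{n1}}{n_1n_{s1}}\;\frac{c_1^2D_2/p_2-c_2^2D_1/p_1}{c_1^2-c_2^2}. \tag{24}$$

In the normal phase $K$ follows from (22). Varying the line density at fixed $T$ thus gives the functions $K(x_0)$ and $Z_3(x_0)$.

To recover $\eta$, put $y=n_{n1}^2/\eta$ and $Q=[\sigma(x_0)-\sigma(x)]/(x_0-x)$. The kernel of (17) is $(x_0-x)Q^2$, which vanishes at $x=x_0$. Its derivative with respect to $x_0$ is $2Q\sigma'(x_0)-Q^2$, which equals $\sigma'(x_0)^2$ at $x=x_0$. Differentiating (17) twice gives

$$\frac{4\pi}{T}K''(x_0)=\sigma'(x_0)^2\,y(x_0)+\int_{-\infty}^{x_0}\left[2Q\,\sigma''(x_0)+\frac{2\,[\sigma'(x_0)-Q]^2}{x_0-x}\right]y(x)\,dx . \tag{25}$$

This is a Volterra equation of the second kind as long as $\sigma'\neq0$. For $x\le x_c$ one has $\sigma'=-Yn_1'/n_1^2<0$. By continuity, the first zero $x_m$ of $\sigma'$, if there is one, lies strictly inside the superfluid phase.

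Equation (25) has a unique integrable solution on every interval $(-\infty,\bar x]$ with $\bar x<x_m$. To see this, note that $|\sigma'(x_0)-Q|\le\int_x^{x_0}|\sigma''|$. By the Cauchy–Schwarz inequality, the square bracket is bounded in modulus by

$$M(x_0)=2\,|\sigma''(x_0)|\sup_{x\le\bar x}|\sigma'|+2\int_{-\infty}^{x_0}\sigma''(x)^2\,dx .$$

The virial expansion gives $\sigma'\to-1$ and $\sigma''=O(e^x)$ as $x\to-\infty$. Near $x_c$ the critical law $n_s\propto(x-x_c)^\nu$ gives $\sigma''=O\big((x-x_c)^{\nu-1}\big)$, which is square integrable because $\nu\simeq0.67>1/2$. Hence $C=\int_{-\infty}^{\bar x}M/\sigma'^2\,dx$ is finite.

After division by $\sigma'^2$, the $l$-th power of the integral operator in (25) has $L^1$ norm at most $C^l/l!$. Iteration therefore converges to the unique integrable solution. The physical $y$ is integrable, since it decays as $e^{2x}$. The attenuation in the trap thus determines the shear viscosity of uniform matter throughout the normal phase, and in the superfluid phase up to $x_m$.

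The thermal conductivity is obtained from (20). Up to a known factor, $Z_3(x_0)$ is the Stieltjes transform of $Y^2/\kappa$, analytic away from the cut $x_0\le x_c$. Its values on any interval fix its discontinuity across the cut, and hence $\kappa(x)$ for all $x<x_c$. This continuation is unique but sensitive to noise, so in practice (20) is better used to fit a model of $\kappa$. In the superfluid core, $\kappa$ and $\zeta_3$ do not contribute at order $1/\tau$ and cannot be obtained in this way.

## 5. Second sound in a box with soft walls

An optical wall exerts no axial force, and one might expect it to have no effect on the damping in a wide box. Equation (9) shows otherwise.

Let $V$ vanish except in a layer of thickness $w$ next to $r=R$, and let the bulk be superfluid. With $\sigma_b$ the bulk value of $s/n_n$, define the excess entropy per unit area of wall,

$$\Gamma=\int_{\rm wall}(s-\sigma_bn_n)\,dr . \tag{26}$$

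We let $R$ grow at fixed wall profile. From now on $n_n$, $\eta$ and $\kappa$ denote bulk values.

To leading order $\sigma=\sigma_b+2\Gamma/(n_nR)$, so that $F=-2\pi\Gamma r^2/R$ in the bulk. The bulk contributes $\pi R^2T\Gamma^2/2\eta$ to the second term of (9), while the wall layer contributes only $O(R)$. Therefore

$$\lim_{R\to\infty}\frac{K}{\pi R^2}=\kappa+\frac{T\Gamma^2}{2\eta}. \tag{27}$$

The $Z_i$ have no such anomaly. The flow (14), with $\ell$ of order $w$, has radial strain rates of relative order $w/R$ in the bulk and bounded ones in the wall. It exceeds the uniform dissipation by $O(R)$ at most. Conversely, in the bulk the terms of $\langle\mathcal D\rangle$ linear in the radial flow integrate to a boundary term, and the quadratic ones are positive. Minimization can therefore gain only an amount proportional to the perimeter, and the $Z_i/\pi R^2$ tend to their uniform values.

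Sound is thus damped as in a uniform superfluid, but with the conductivity (27). The temperature gradient exerts a stress $-\Gamma\,\partial_z\delta T_1$ on the surface, as in thermocapillary flow [22]. The surface velocity that it produces grows in proportion to $R$, which compensates the decreasing ratio of perimeter to area.

Equation (27) assumes that the viscous penetration depth $d=\sqrt{2\eta/mn_n\omega}$ is much larger than $R$. In this geometry the assumption can be dropped, provided $qR\ll1$ and $w\ll d,R$. Radial force balance keeps $\delta\mu$ and $\delta T$ uniform in the superfluid without the help of conduction [9], and the thin wall layer follows them. The only slow radial process is the diffusion of momentum. We include it by restoring the inertial term in (8):

$$\eta\,(\nabla_\perp^2-k^2)\,v'=-\frac{2\Gamma}{R}\,\partial_z\delta T_1,\qquad \eta\,\partial_rv'\big|_R=-\Gamma\,\partial_z\delta T_1,\qquad k=\frac{1-i}{d}.$$

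In terms of modified Bessel functions, the regular solution is

$$v'=-\frac{\Gamma\,\partial_z\delta T_1}{\eta k\,I_1(kR)}\left[I_0(kr)-\frac{2I_1(kR)}{kR}\right].$$

It has zero mean, so the entropy it carries is $2\pi R\,\Gamma v'(R)$. Using $I_0(z)-2I_1(z)/z=I_2(z)$, we obtain

$$\frac{K(\omega)}{\pi R^2}=\kappa+\frac{T\Gamma^2}{\eta}\,\frac{2\,I_2(kR)}{kR\;I_1(kR)}, \tag{28}$$

whose real part enters (15). For $d\gg R$ this reduces to (27). For $d\ll R$ the real part is $\kappa+(T\Gamma^2/\eta)\,d/R$, which adds a term proportional to $\omega^{3/2}$ to the damping rate. This is the frequency law of Kirchhoff's boundary-layer damping [23], although here the wall is perfectly slippery.

The size of the effect is seen by writing

$$\frac{T\Gamma^2}{2\eta}=\pi\left(\frac{\Gamma}{n\lambda}\right)^2\frac{\hbar n}{\eta}\;\frac{\hbar n}{m}.$$

For a strongly interacting gas the natural scales are $\eta\sim\hbar n$ and $\kappa\sim\hbar n/m$. The wall term then competes with $\kappa$ once $|\Gamma|$ is of order $n\lambda$. We do not infer a correction to the measurements of [6], since that would require their wall profiles and an extension beyond $qR\ll1$.

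## 6. Conclusions

We have extended the 1D two-fluid theory of elongated superfluids from the speeds of the two sounds to their attenuation. Equations (9), (12) and (15) give the complete first-order correction within Landau–Khalatnikov hydrodynamics, and they reduce to explicit integrals when $\omega_\perp\tau$ is small. In that regime the attenuation of the trapped unitary gas determines the shear viscosity on both sides of the transition and the thermal conductivity of the normal phase. We have also corrected the estimate of the second sound speed in the elongated Bose gas, and identified a damping mechanism produced by soft walls.

Two problems remain open for the harmonic trap. One is the crossover to frequencies above $1/\tau_\perp$, where the continuous spectrum found in [9] appears. The other is the regime $\omega_\perp\tau\gtrsim1$, which calls for kinetic theory.
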